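\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lh}{lh}

\title{A Short Construction of a Definable\\ Maximal Cofinitary Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kastermans proved that the axiom of constructibility yields a coanalytic
maximal cofinitary group. We give a short, elementary and self-contained
proof of this theorem. The proof works in $\ZF$, and the group it
produces is arithmetical.
\end{abstract}

\section{Introduction}

Maximal almost disjoint families are usually obtained from Zorn's lemma,
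and for each variety of them one can ask how simple a definition such a
family can have. This paper concerns the variety in which the family is
a group of permutations.

\begin{definition}
A group $G\le\Sym(\N)$ is \emph{cofinitary} if each of its elements other
than the identity fixes only finitely many points. It is \emph{maximal
cofinitary} if, in addition, no larger subgroup of $\Sym(\N)$ is
cofinitary.
\end{definition}

Gao and Zhang \cite{GZ} showed that under $V=L$ some maximal cofinitary
group has a coanalytic set of generators. Kastermans' thesis culminates
in the corresponding result for the whole group.

\begin{theorem}[\cite{Kth,K}]\label{thm:K}
If $V=L$, then there is a coanalytic maximal cofinitary group.
\end{theorem}

His proof combines Miller's method \cite{M} for recursions in $L$ with
good extensions of finite injections and a way of coding a real into
every new word. Other proofs in $L$, with different codings, are in
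\cite{FST} and \cite{FSS}. Horowitz and Shelah then removed the
hypothesis.

\begin{theorem}[\cite{HS}]
$\ZF$ proves that there is a Borel maximal cofinitary group.
\end{theorem}

Schrittesser \cite{S} simplified their construction and made the group
arithmetical, and Mejak and Schrittesser \cite{MS} lowered the complexity
to $\Sigma^0_2$. These proofs are still long. We give a short proof of
the following statement, which is thus known, and which contains both
theorems above.

\begin{theorem}[$\ZF$]\label{thm:main}
There is an arithmetical maximal cofinitary group $G$. It is free of
rank continuum, and every permutation of $\N$ agrees with some element
of $G$ at infinitely many points.
\end{theorem}

The proof uses no constructibility, no good extensions, and no result
from the literature. It does not give the $\Sigma^0_2$ bound of
\cite{MS}.

The overall strategy is that of Horowitz and Shelah. A free group acts
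on a sequence of finite blocks, its generators are altered on almost
disjoint sparse sets, and a closed path is analyzed in the lowest block
it visits. We use the block action in the form given in \cite{S}. Our
relation $\prec$ is essentially one of the orders used in \cite{S,MS}.
Condition (P2) below, and its use in the proof of maximality, adapt
Schrittesser's good sequences \cite{Sc}.

Three changes make the proof short.
\begin{itemize}
\item A generator is indexed by the set of pairs it is to contain, and
not by a permutation it is to catch. So there is no need to assign a
sparse set to each permutation in a definable way.
\item Each alteration is a single transposition, in place of the
three-point surgery of \cite{HS,S,MS}. The case analysis for
cofinitariness then reduces to looking at two consecutive jumps.
\item We count a word as catching a permutation in a block only if they
agree at more points than the alterations can spoil. (A related count
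occurs in one case of the argument in \cite{HS}.) We therefore never
have to control where the altered values land. This removes the
cooperative or superspaced sets, and the semaphore algorithm, of
\cite{S,MS}.
\end{itemize}

Sections \ref{sec:basics} and \ref{sec:main} contain the proof.
Section \ref{sec:neg}, which is independent of them, adds a brief common
proof of the two non-existence theorems for maximal cofinitary groups in
\cite{Kth}. The results of that thesis on other topics are not treated
here.

\section{Basics}\label{sec:basics}

We begin with notation. Let $X$ be the set of all subsets of
$\N\times\N$, and $X_n$ the finite set of all subsets of $n\times n$,
where $n=\{0,\dots,n-1\}$. We put $x\res n=x\cap(n\times n)$. The letter
$F$ denotes the free group on $X$, viewed as the set of reduced words,
and $\lh(w)$ is the length of a word $w$. Words act from right to left.
Let $W_n$ be the finite set of reduced words over $X_n$ of length at
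most $n$.

For a word $w$, we obtain $w\res n$ by replacing each letter $x^{\pm1}$
with $(x\res n)^{\pm1}$, without cancelling. If $w\in F$, then
$w\res n\in W_n$ for all large $n$. Conversely, suppose that
$n_0<n_1<\cdots$ and that the words $u_k\in W_{n_k}$ satisfy
$u_{k+1}\res n_k=u_k$. Taking unions letter by letter gives a word $w$
with $w\res n_k=u_k$ for all $k$. It is reduced because $u_0$ is. We
call this $w\in F$ the \emph{limit} of the $u_k$.

\begin{lemma}\label{lem:blocks}
There are a partition of $\N$ into consecutive finite intervals $I_n$
and actions of the free group $F(X_n)$ on $I_n$, all recursive uniformly
in $n$, such that
\begin{itemize}
\item[\textup{(B1)}] $u\cdot a\ne v\cdot a$ whenever $a\in I_n$ and
$u,v\in W_n$ are distinct;
\item[\textup{(B2)}] $|I_n|>2n|W_n|+\sum_{m<n}|I_m|$.
\end{itemize}
\end{lemma}

\begin{proof}
Left multiplication by $x\in X_n$ is a partial injection of $W_n$ into
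itself; extend it to a permutation. This defines a homomorphism
$\varphi:F(X_n)\to\Sym(W_n)$. For $u\in W_n$ the permutation
$\varphi(u)$ sends the empty word to $u$, so $\varphi$ is injective on
$W_n$. Let $I_n$ consist of enough copies of the finite group
$\Sym(W_n)$ to satisfy (B2), and let $u$ act on each copy as left
multiplication by $\varphi(u)$.
\end{proof}

We call the $I_n$ \emph{blocks}, and write $[a]=n$ if $a\in I_n$. The
group $F$ acts on $\N$ by
\[
  w\cdot a=(w\res[a])\cdot a .
\]
This action preserves each block. By (B1), every $w\neq 1$ has only
finitely many fixed points in it.

\begin{definition}
The \emph{label} of a pair $(a,b)\in\N\times\N$ is the word
$u\in W_{[a]}$ with $u\cdot a=b$, if there is one. It is unique by (B1).
We write $(a,b)\prec(a',b')$ if $[a]<[a']$, the two pairs have labels
$u$ and $u'$ respectively, and $u'\res[a]=u$.
\end{definition}

\begin{definition}
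Let $f\in\Sym(\N)$. A word $u\in W_n$ is \emph{$f$-popular in $I_n$} if
$f(a)=u\cdot a$ for more than $2n$ points $a\in I_n$.
\end{definition}

\section{An Arithmetical Maximal Cofinitary Group}\label{sec:main}

This section contains the proof of Theorem \ref{thm:main}. The idea is
that certain $x\in X$, called plans, are sparse partial injections, and
that we alter the action of the generator $x$ so that it extends the
partial injection $x$. The conditions on a plan keep the group
cofinitary. For maximality we show that a permutation either contains a
plan or has a coherent sequence of popular words.

\subsection{The Group}

Fix a recursive enumeration $\langle t_n:n\in\N\rangle$ of all finite
sequences of pairs of natural numbers.

\begin{definition}
A \emph{plan} is a set $x=\{(a_i,b_i):i\in\N\}\in X$ such that for all
$i$:
\begin{itemize}
\item[(P1)] $[a_i]\le[b_i]<[a_{i+1}]$;
\item[(P2)] $\langle(a_j,b_j):j<i\rangle$ is an initial segment of
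$t_{[a_i]}$;
\item[(P3)] there is no $j>i$ with $(a_i,b_i)\prec(a_j,b_j)$.
\end{itemize}
\end{definition}

By (P1), a plan determines its enumeration.

\begin{lemma}\label{lem:plans}
Let $x$ be a plan.
\begin{itemize}
\item[\textup{(i)}] If $x'$ is a different plan, then only finitely many
blocks meet the domains of both $x$ and $x'$.
\item[\textup{(ii)}] If $w\in F$, then $w\cdot a=b$ for only finitely
many $(a,b)\in x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $k$ with $(a_k,b_k)\ne(a'_k,b'_k)$. If $i,j>k$, then by (P2)
the sequences $t_{[a_i]}$ and $t_{[a'_j]}$ differ at place $k$, so
$[a_i]\ne[a'_j]$.

(ii) If $i$ is large and $w\cdot a_i=b_i$, then $w\res[a_i]$ is the
label of $(a_i,b_i)$. Two such indices would violate (P3).
\end{proof}

If $x$ is a plan, let $\tau_x$ be the permutation that exchanges
$x\cdot a_i$ with $b_i$ for every $i$ and fixes all other points. By
(P1), the sets $\{x\cdot a_i,b_i\}$ are disjoint, and each block meets
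at most one of them. (If $x\cdot a_i=b_i$, the exchange does nothing.)
If $x\in X$ is not a plan, let $\tau_x$ be the identity. Define
\[
  \hat x(a)=\tau_x(x\cdot a),
\]
and extend $x\mapsto\hat x$ to a homomorphism $w\mapsto\hat w$ from $F$
to $\Sym(\N)$. Our group is
\[
  G=\{\hat w:w\in F\}.
\]
Note that if $x$ is a plan, then $\hat x(a)=b$ for all $(a,b)\in x$.

\begin{lemma}\label{lem:close}
For every $w\in F$ and $n\in\N$, we have $\hat w(a)=w\cdot a$ for all
but at most $2\lh(w)$ points $a\in I_n$.
\end{lemma}

\begin{proof}
For a single letter $x^{\pm1}$ this holds because $\tau_x$ moves at most
two points of $I_n$. If $w=yv$ with $y$ a letter, then
$\hat w(a)=w\cdot a$ unless $a$ is exceptional for $v$ or $v\cdot a$ is
exceptional for $y$. Since $v$ permutes $I_n$, the lemma follows by
induction.
\end{proof}

\subsection{The Group Is Cofinitary}

\begin{lemma}\label{lem:cof}
If $w\in F$ and $w\ne1$, then $\hat w$ has only finitely many fixed
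points.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $w$ is cyclically reduced. Let $V$
be the finite set of nonempty subwords of cyclic permutations of $w$.
These are non-identity elements of $F$. Call a triple $(x,a,b)$
\emph{relevant} if $x$ is a plan, $x$ or $x^{-1}$ occurs in $w$, and
$(a,b)\in x$. By (B1), (P1) and Lemma \ref{lem:plans}, there is an $N$
such that for all $n\ge N$:
\begin{itemize}
\item[(a)] $v\cdot c\neq c$ for all $v\in V$ and $c\in I_n$;
\item[(b)] at most one relevant triple $(x,a,b)$ has $a\in I_n$;
\item[(c)] such a triple satisfies $(v^{\pm1}x)\cdot a\ne b$ for all
$v\in V$.
\end{itemize}

Write $\hat w$ as a composition by replacing each letter $x$ of $w$ with
$\tau_x\,x$ and each letter $x^{-1}$ with $x^{-1}\tau_x$, where the
letters act as in Section \ref{sec:basics}. Applying these factors one
at a time to a fixed point of $\hat w$ gives a closed path, which we
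read cyclically. A \emph{jump} is a step at which a factor $\tau_x$
actually moves the current point. Only a jump can change the block.

Every factor is a permutation, so only finitely many fixed points have a
path meeting $\bigcup_{m<N}I_m$. We show that there are no other fixed
points. Suppose, then, that the lowest block visited by a closed path is
$I_n$, with $n\ge N$.

By (a) the path contains a jump, and hence it contains a jump that ends
in $I_n$. The next jump, which may be the same one a full turn later,
starts in $I_n$. Every jump goes between $x\cdot a$ and $b$ for a
relevant triple $(x,a,b)$, and $[a]=[x\cdot a]\le[b]$ by (P1). As $n$ is
minimal, the triples of our two jumps both have $a\in I_n$. By (b) they
are the same triple $(x,a,b)$. Thus the letters applied between the two
jumps form a word $v$ that takes a point of $\{x\cdot a,b\}\cap I_n$ to
a point of $\{x\cdot a,b\}$.

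If $v$ is empty, then two factors $\tau_x$ are adjacent. This happens
only in $x^{-1}\tau_x\,\tau_x\,x$, and is impossible because $w$ is
cyclically reduced. So $v\in V$. By (a) the two points are different,
and therefore $v$ or $v^{-1}$ takes $x\cdot a$ to $b$. This contradicts
(c).
\end{proof}

Hence $G$ is cofinitary, and $w\mapsto\hat w$ is an isomorphism of $F$
with $G$.

\subsection{The Group Is Maximal}

\begin{lemma}\label{lem:max}
Every $f\in\Sym(\N)$ agrees with some element of $G$ at infinitely many
points.
\end{lemma}

\begin{proof}
At most $\sum_{m<n}|I_m|$ points $a\in I_n$ have $[f(a)]<n$. For at most
$2n|W_n|$ points $a\in I_n$, the pair $(a,f(a))$ has a label that is not
$f$-popular in $I_n$. By (B2), some $a\in I_n$ is of neither kind. Take
the least such $a$ and put $p_n=(a,f(a))$. There are two cases.

\medskip
\textsc{Case 1}: There is an infinite sequence
$p_{n_0}\prec p_{n_1}\prec\cdots$.

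Let $w\in F$ be the limit of the labels of these pairs. For each $k$,
the word $w\res n_k$ is $f$-popular in $I_{n_k}$, so $f(a)=w\cdot a$ for
more than $2n_k\ge2\lh(w)$ points $a\in I_{n_k}$. By Lemma
\ref{lem:close}, at least one of these points satisfies
$f(a)=\hat w(a)$. So $f$ agrees with $\hat w$ infinitely often.

\medskip
\textsc{Case 2}: There is no such sequence.

Then every nonempty $S\subseteq\N$ has an element $n$ such that
$p_n\prec p_m$ holds for no $m\in S$. (Otherwise, repeatedly taking the
least such $m$ would put us in Case 1.) Let $\mu(S)$ be the least $n$
with this property.

We define pairs $(a_i,b_i)$ by recursion. Given
$s=\langle(a_j,b_j):j<i\rangle$, put
\[
  S_i=\{n: s\text{ is an initial segment of }t_n,
      \text{ and }n>[b_j]\text{ for all }j<i\}.
\]
This set is nonempty because $s$ has infinitely many extensions. Let
$(a_i,b_i)=p_{\mu(S_i)}$.

Conditions (P1) and (P2) hold by construction. For $j>i$ we have
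$\mu(S_j)\in S_j\subseteq S_i$, so (P3) holds by the definition of
$\mu(S_i)$. Thus $x=\{(a_i,b_i):i\in\N\}$ is a plan, and
$\hat x(a_i)=b_i=f(a_i)$ for all $i$.
\end{proof}

If $f\notin G$ and $g\in G$ is given by the lemma, then $g^{-1}f$ is not
the identity and has infinitely many fixed points. So $G$ is maximal
cofinitary.

\subsection{The Group Is Arithmetical}

The word $w$ can be read off from $\hat w$, as follows. Let $g=\hat w$,
and let $n\ge1$ be such that $w\res n\in W_n$. By Lemma \ref{lem:close},
$g$ agrees with $w\res n$ on all but at most $2n$ points of $I_n$. Since
$|I_n|>4n$ by (B2), the word $w\res n$ is $g$-popular in $I_n$. By (B1),
no other word of $W_n$ is.

Consequently, a permutation $g$ belongs to $G$ if and only if there is
an $N$ such that
\begin{itemize}
\item[(1)] for every $n\ge N$ exactly one word $u_n\in W_n$ is
$g$-popular in $I_n$, and $u_{n+1}\res n=u_n$; and
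\item[(2)] $g=\hat w$, where $w$ is the limit of
$\langle u_n:n\ge N\rangle$.
\end{itemize}
Condition (1) is $\Pi^0_1$ in $g$ and $N$. When it holds, the length,
the signs and the letters of $w$ are uniformly recursive in $g$ and $N$.
The definition of a plan has only number quantifiers, so the relation
$\hat x(a)=b$ is arithmetical in $x,a,b$. Finally, $\hat w(a)=b$ asserts
the existence of a finite sequence of numbers leading from $a$ to $b$
through the letters of $w$. So (2) is arithmetical as well.

No choice was used at any point. This completes the proof of Theorem
\ref{thm:main}. Arithmetical sets are coanalytic, so Theorem \ref{thm:K}
follows. \qed

\section{Orbits and $K_\sigma$ Groups}\label{sec:neg}

A group $H\le\Sym(\N)$ is \emph{eventually bounded} if there is a
function $\beta:\N\to\N$ such that every $g\in H$ satisfies
$g(n)<\beta(n)$ for all but finitely many $n$. Every $K_\sigma$ group is
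eventually bounded. The following two results show why the alterations
above must be allowed to leave their blocks and to travel arbitrarily
far.

\begin{theorem}[\cite{Kth}]
A cofinitary group $H$ is not maximal if it has infinitely many orbits,
or if it is eventually bounded.
\end{theorem}

The idea, which is Kastermans', is to join each point to a remote new
point. Doing this with an involution lets us treat both cases at once.

\begin{proof}
We choose numbers $a_i$ and $q_i$ by recursion. Let $a_i$ be the least
number outside $\{a_j,q_j:j<i\}$, and put
$E_i=\{a_j,q_j:j<i\}\cup\{a_i\}$. In the first case, let $q_i$ be the
least number whose orbit misses $E_i$. In the second case, with bound
$\beta$, let $q_i=1+\max(E_i\cup\beta[E_i])$.

In either case the $q_i$ are distinct, and each $g\in H$ has
$q_i\notin g^{-1}[E_i]$ for all large $i$. As $H$ is cofinitary, it
follows that
\begin{equation}\tag{$*$}
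  \text{if }g\in H\setminus\{1\},\text{ then }
  g(q_i)\notin E_i\cup\{q_i\}\text{ for all large }i.
\end{equation}
Let $h$ be the involution that exchanges $a_i$ with $q_i$ for every $i$.
It has no fixed points, and $h\notin H$ by $(*)$.

Every element of $\langle H,h\rangle$ is conjugate to an element of $H$,
to $h$, or to a product $g_kh\cdots g_1h$ with $k\geq1$ and all
$g_j\in H\setminus\{1\}$. Consider the closed path of a fixed point of
such a product, and let $i$ be greatest such that the path uses the
exchange of $a_i$ and $q_i$. The whole path lies in $E_i\cup\{q_i\}$,
and $q_i$ is an endpoint of a step made by some $g_j$. Hence $g_j(q_i)$
or $g_j^{-1}(q_i)$ lies in $E_i\cup\{q_i\}$. By $(*)$ this bounds $i$
independently of the fixed point, so there are only finitely many fixed
points. Thus $\langle H,h\rangle$ is a cofinitary group properly
containing $H$.
\end{proof}

\begin{thebibliography}{99}

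\bibitem{FSS} V. Fischer, L. Schembecker and D. Schrittesser,
\emph{Cofinitary groups and projective well-orders}, arXiv:2312.16618.

\bibitem{FST} V. Fischer, D. Schrittesser and A. T\"ornquist,
\emph{A co-analytic Cohen-indestructible maximal cofinitary group},
J. Symbolic Logic 82 (2017); arXiv:1603.02024.

\bibitem{GZ} S. Gao and Y. Zhang,
\emph{Definable sets of generators in maximal cofinitary groups},
Adv. Math. 217 (2008), 814--832.

\bibitem{HS} H. Horowitz and S. Shelah,
\emph{A Borel maximal cofinitary group},
J. Symbolic Logic, published online 2023; arXiv:1610.01344.

\bibitem{Kth} B. Kastermans,
\emph{Cofinitary Groups and Other Almost Disjoint Families of Reals},
Ph.D. thesis, University of Michigan, 2006; arXiv:0910.0279.

\bibitem{K} B. Kastermans,
\emph{The complexity of maximal cofinitary groups},
Proc. Amer. Math. Soc. 137 (2009), 307--316.

\bibitem{MS} S. Mejak and D. Schrittesser,
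\emph{Definability of maximal cofinitary groups}, arXiv:2212.05318.

\bibitem{M} A. W. Miller,
\emph{Infinite combinatorics and definability},
Ann. Pure Appl. Logic 41 (1989), 179--203.

\bibitem{Sc} D. Schrittesser,
\emph{Compactness of maximal eventually different families},
Bull. London Math. Soc. 50 (2018), 340--348.

\bibitem{S} D. Schrittesser,
\emph{Constructing maximal cofinitary groups}, arXiv:2105.11318.

\end{thebibliography}

\end{document}
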